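\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of Random Walk Asymptotics]{Classification of Random Walk Asymptotics on Free Products and Relatively Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J10, 60B15; Secondary 20F67}
\keywords{Random Walks, Free Products, Relatively Hyperbolic Groups, Local Limit Theorem, Regular Variation}

\begin{abstract}
We determine the asymptotic behaviour of the $n$-step transition probabilities of every finitely supported irreducible random walk on $\Z^{d_1}\ast\dots\ast\Z^{d_m}$, and of every symmetric one on a non-elementary group which is hyperbolic relative to virtually abelian subgroups of ranks $d_1,\dots,d_m$. The non-exponential type is always one of $n^{-3/2}$, $n^{-3/2}(\log n)^{-1/2}$, $n^{-5/3}$ and $n^{-d_i/2}$. For arbitrary parabolic subgroups we prove the conjecture of Dussaule, Peign\'e and Tapie that spectrally positive recurrent random walks have type $n^{-3/2}$. For convex combinations of measures on arbitrary free factors, we show that regular variation of the type passes to the free product, and we compute the new type in all regimes.
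\end{abstract}

\maketitle

\section{Introduction}

This article concerns random walks on free products $\Gamma_1\ast\dots\ast\Gamma_m$ and, more generally, on non-elementary relatively hyperbolic groups. Our free products have $m\ge2$ non-trivial finitely generated factors, and $(\Z/2\Z)\ast(\Z/2\Z)$ is excluded. Let $\mu$ be an irreducible probability measure on such a group, with convolution powers $\mu^{(n)}$ and period $\delta$. Let $R$ be the radius of convergence of $G(x,y|z)=\sum_n\mu^{(n)}(x^{-1}y)z^n$, and put $G(z)=G(e,e|z)$. We look for the \emph{non-exponential type} of the walk, that is, the asymptotic behaviour of $R^n\mu^{(n)}(x)$. Here $n$ always runs through the residue class modulo $\delta$ in which $x$ can be reached.

Cartwright \cite{Ca} discovered that the type is not an invariant of the group: both $n^{-3/2}$ and $n^{-d/2}$ occur on $\Z^d\ast\Z^d$ for $d\ge5$. Prompted by a question of Saloff-Coste about the full range of types, Candellero and Gilch \cite{CG} stated that nearest neighbour random walks on $\Z^{d_1}\ast\dots\ast\Z^{d_m}$ have type $n^{-3/2}$ or $n^{-d_i/2}$. Dussaule, Peign\'e and Tapie \cite{DPT2} showed that this can fail at the phase transition. They found symmetric walks of type $n^{-5/3}$ on $\Z^3\ast\Z^5$ and of type $n^{-3/2}(\log n)^{-1/2}$ on $\Z^3\ast\Z^6$, and they left the classification open, both for free products of lattices and for relatively hyperbolic groups. Our first theorem completes it. Following \cite{DG}, we call a free factor or a parabolic subgroup \emph{degenerate} if the first return kernel of $R\mu$ to it has spectral radius $1$.

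\begin{Th}\label{th:main}
Let $\mu$ be a finitely supported irreducible probability measure on a group $\Lambda$. Assume that
\begin{itemize}
\item[(A)] $\Lambda$ contains $\Z^{d_1}\ast\dots\ast\Z^{d_m}$ with finite index, or
\item[(B)] $\Lambda$ is non-elementary and hyperbolic relative to virtually abelian subgroups of ranks $d_1,\dots,d_m\geq 1$, and $\mu$ is symmetric.
\end{itemize}
Let $d$ be the least rank $d_i$ of a degenerate subgroup, with $d=\infty$ if there is none. Then $d\ge5$, and $d<\infty$ if $G'(R)<\infty$. For each $x\in\Lambda$ there is $C_x>0$ such that
\[
\mu^{(n)}(x)\sim C_x\,R^{-n}\cdot
\begin{cases}
n^{-d/2},&\text{if }G'(R)<\infty,\\
n^{-5/3},&\text{if }G'(R)=\infty\text{ and }d=5,\\
n^{-3/2}(\log n)^{-1/2},&\text{if }G'(R)=\infty\text{ and }d=6,\\
n^{-3/2},&\text{if }G'(R)=\infty\text{ and }d\ge7.
\end{cases}
\]
On $\Z^{d_1}\ast\dots\ast\Z^{d_m}$, every type which this list allows is attained by a symmetric nearest neighbour random walk.
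\end{Th}

By Kurosh's theorem, (A) includes all free products of virtually abelian groups. The last line of the list is an instance of a result which needs no assumption on the structure of the subgroups.

\begin{Th}\label{th:pr}
Let $\mu$ be a finitely supported irreducible probability measure on $\Gamma_1\ast\dots\ast\Gamma_m$, or a symmetric one on a non-elementary group which is hyperbolic relative to infinite subgroups $\Gamma_1,\dots,\Gamma_m$. If $G'(R)=\infty$ and
\begin{equation}\label{eq:pr}
\sum_{g,h\in\Gamma_i}G(e,g|R)\,G(g,h|R)\,G(h,e|R)<\infty\quad\text{for all }i,
\end{equation}
then $\mu^{(n)}(x)\sim C_xR^{-n}n^{-3/2}$ with $C_x>0$.
\end{Th}

Such walks are called spectrally positive recurrent. For relatively hyperbolic groups, Theorem \ref{th:pr} was conjectured in \cite[Section 1.2]{DPT1}.

For general factors, \cite{CG} treats convex combinations $\mu=\sum_i\alpha_i\mu_i$, where $\alpha_i>0$ and $\mu_i$ is irreducible on $\Gamma_i$. It assumes that the Green functions $G_i$ of the $\mu_i$ have algebraic-logarithmic expansions at their radii of convergence $r_i$. We need only first order asymptotics on the degenerate factors, and the $\mu_i$ may be non-symmetric and infinitely supported. If no factor is degenerate, the type is known to be $n^{-3/2}$ \cite[Theorem 17.3]{W}.

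\begin{Th}\label{th:rv}
Let $\mu=\sum_i\alpha_i\mu_i$, and let $\cI\neq\emptyset$ index the degenerate factors. Assume that for $i\in\cI$ we have $r_i^n\mu_i^{(n)}(e)\sim q_i(n)$ along the multiples of the period $\delta_i$ of $\mu_i$, where $q_i>0$ is regularly varying of index $-\lambda_i$. Then $\sum_n nq_i(n)<\infty$, so that $\lambda:=\min_{i\in\cI}\lambda_i\ge2$. There are $C>0$ and a combination $q=\sum_{i\in\cI}c_iq_i$ with $c_i>0$ such that
\[
\mu^{(n)}(e)\sim C\,R^{-n}\cdot
\begin{cases}
q(n),&\text{if }G'(R)<\infty,\\
1/(na_n),&\text{if }G'(R)=\infty\text{ and }\lambda>2,\\
q(a_n),&\text{if }G'(R)=\infty\text{ and }\lambda=2,
\end{cases}
\]
where $a_n$ is defined by $V(1/a_n)=1/n$ and $V(t):=\sum_{k\ge1}q(k)(e^{-kt}-1+kt)$.
\end{Th}

Thus the exponent at the phase transition is $\max\{3/2,\lambda/(\lambda-1)\}$. We will deduce that the exponents of finitely supported symmetric walks on right-angled Artin groups are dense in $[3/2,\infty)$.

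We now describe what was known. The type $n^{-3/2}$ was established by Lalley \cite{La} for finite range walks on free groups (see Chevalier \cite{Ch} for periodic walks), and by Gou\"ezel \cite{Go}, after Gou\"ezel and Lalley \cite{GL}, for symmetric walks on hyperbolic groups. For symmetric walks on relatively hyperbolic groups, Dussaule proved Theorem \ref{th:pr} up to bounded factors \cite{D1}, and in full when no subgroup is degenerate \cite{D2}. In case (B), the first line of Theorem \ref{th:main} is the main theorem of \cite{DPT1}, which we quote, and the bound $d\ge5$ is from \cite{DG}. The new parts of Theorems \ref{th:main} and \ref{th:pr} are the phase transition, where $G'(R)=\infty$ and some subgroup is degenerate, and the treatment of general non-symmetric measures on free products in all regimes.

Several of our tools have earlier sources. The positive system of Section \ref{sec:rw} follows the approach of \cite{La,Ch}, after a linearization in the spirit of Bordenave and Dubail \cite{BD}. The regimes of Theorem \ref{th:rv} parallel those for the size of a Galton--Watson tree; see Janson \cite{J2}, and Kortchemski and Richier \cite{KR} for $\lambda=2$. For one-type trees with finite variance, the analytic continuation of Section \ref{sec:div} appears in \cite[Appendix]{J1}. In Section \ref{sec:rh} we compare $G''$ with $(G')^3$ as in \cite{GL,Go,D1,D2,DPT2}, but we use a uniqueness argument in the style of Sullivan \cite{Su} in place of thermodynamic formalism.

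The paper is organized in the following way. Section \ref{sec:rw} sets up the equations for free products, and Section \ref{sec:div} solves them when $G'(R)=\infty$. Section \ref{sec:lat} treats case (A), Section \ref{sec:rv} proves Theorem \ref{th:rv}, and Section \ref{sec:rh} deals with relatively hyperbolic groups. Section \ref{sec:ex} shows that all types occur, and Section \ref{sec:rem} lists what is not covered.

\section{Random Walks on Free Products}\label{sec:rw}

Inequalities and absolute values of vectors and matrices are meant entrywise. The letters $c,C$ denote positive constants which may change, and $\rho$ denotes the spectral radius. All our groups are non-amenable, so $G(R)<\infty$ by a theorem of Guivarc'h \cite[Theorem 7.8]{W}. For regular variation and Karamata's theorems we refer to \cite{BGT}.

Let $\Gamma=\Gamma_1\ast\dots\ast\Gamma_m$ and let $E$ be a finite set. We consider irreducible Markov chains on $\Gamma\times E$ of the form $P((g,a),(gh,b))=P(h)_{ab}$, where the matrix $P(h)$ vanishes unless $h\in\bigcup_i\Gamma_i$. We write $\G(z)=\sum_nP^n(e)z^n$, use $R$ and $\delta$ for the radius of convergence and the period of $P$, and assume $\G(R)<\infty$. Convex combinations correspond to $|E|=1$.

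This setting covers every finitely supported irreducible $\mu$ on a group $\Lambda$ containing $\Gamma$ with finite index. Indeed, identify $\Lambda$ with $\Gamma\times T$ by means of a transversal $T\ni e$, and fix $x=(g_x,t_x)$. A step $s$ leads from $(h,t)$ to $(hg,t')$, where $ts=gt'$. Replace it by a path of $L$ moves, each multiplying the first coordinate by an element of $\bigcup_i\Gamma_i$, possibly $e$. The first move has probability $\mu(s)$, and the others are deterministic. This takes finitely many auxiliary states, and $L$ can be the same for all steps. We let all paths ending in $(h',t_x)$ share a final segment of length $L'$ which starts at $(h'g_x^{-1},\ast)$, for an auxiliary state $\ast$. Then $\mu^{(n)}(x)=P^{nL-L'}(e)_{e\ast}$. Hence it suffices to find the asymptotics of all entries of $P^n(e)$.

An \emph{excursion of type} $(i,a,b)$ is a path from $(e,a)$ to $(e,b)$ which first steps into $(\Gamma_i\setminus\{e\})\times E$ and avoids $\{e\}\times E$ until its end. Let $Y_i(z)_{ab}$ be the generating function of these paths. Let $K_i$ be the invariant kernel on $\Gamma_i\times E$ given by
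\[
K_i(e)=zP(e)+\sum_{j\ne i}Y_j,\qquad K_i(h)=zP(h)\quad(h\in\Gamma_i\setminus\{e\}).
\]
It is the first return kernel of $zP$ to $\Gamma_i\times E$, so it is irreducible. Put $\cG_i=\sum_kK_i^k(e)$, and let $\cF_i$ be the matrix of total weights of the excursions of $K_i$. Decomposing paths gives
\begin{equation}\label{eq:dec}
Y_i=\cF_i,\qquad \cG_i=(\Id-K_i(e)-\cF_i)^{-1},\qquad \G=\Bigl(\Id-zP(e)-\sum_iY_i\Bigr)^{-1}.
\end{equation}
In the first equation, an excursion is cut into a path in $\Gamma_i\times E$ and translates of excursions into other factors, which we call its \emph{children}.

A type is \emph{wide} if its excursions together visit infinitely many vertices, and \emph{narrow} otherwise. By irreducibility every $i$ has a wide type. An excursion with a wide child is of wide type. The generating function of a narrow type is rational and finite at $R$, so its radius of convergence exceeds $R$. We substitute these functions and regard the wide entries as independent variables $y=(y_\tau)$. Then $K_i$, $\cG_i$ and $\cF_i$ become power series in $p=(z,y)$, and \eqref{eq:dec} yields
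\begin{equation}\label{eq:sys}
y(z)=\phi(z,y(z)),\qquad \G(z)=\gamma(z,y(z)).
\end{equation}
Both $\phi$ and $\gamma$ have non-negative coefficients, and $z$ divides $\phi$. Put $y_*=y(R)$ and $p_*=(R,y_*)$. Since $0<\G(R)<\infty$, the series $\gamma$ converges near $p_*$, and $\partial_{y_\tau}\gamma(p_*)>0$ for all $\tau$. Define
\[
J=\partial_y\phi(p_*),\qquad b=R\,\partial_z\phi(p_*),\qquad \cI=\{i:\rho(K_i(p_*))=1\}.
\]
For $i\notin\cI$ we have $\rho(K_i(p_*))<1$, so $\cF_i$ is analytic at $p_*$.

\begin{Lemma}\label{le:mono}
Let $0\le K\le K'$ be distinct invariant kernels on $\Gamma_i\times E$ with finite row sums. If $K'$ is irreducible, then $\rho(K)<\rho(K')$.
\end{Lemma}
\begin{proof}
Choose $h>0$ with $K'h\le\rho(K')h$; see \cite[Lemma 7.2]{W}. For some $k$, every vertex is the start of a $K'$-path of length $k$, a translate of one of finitely many, which uses an edge where $K<K'$. The value of $h$ at its end is at least $c$ times the value at its start, because a translate of a fixed path leads back. Hence $K^kh\le(\rho(K')^k-c')h$ with $c'>0$.
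\end{proof}

It follows that $\cI$ indexes the degenerate factors of $\mu$. Indeed, let $k$ be the first return kernel of $K_i(p_*)$ to $\Gamma_i\times\{e\}$. If $\rho(K_i(p_*))<1$, then clearly $\rho(k)<1$. If $\rho(k)<1$, we can increase the weights of the edges into $\Gamma_i\times\{e\}$ slightly and keep the Green function finite, so $\rho(K_i(p_*))<1$ by the lemma.

\begin{Lemma}\label{le:conn}
The matrix $J$ is irreducible, and $\phi$ contains a monomial of degree at least $2$ in $y$. Each wide type has two excursions whose lengths differ by $\delta$.
\end{Lemma}
\begin{proof}
Let $\sigma$ be wide, and for each $a\in E$ fix a closed path at $(e,a)$. Only finitely many translates of these paths meet $\{e\}\times E$. So a translate of one of them can be inserted into some excursion of type $\sigma$. Using closed paths of lengths $k\delta$ and $(k+1)\delta$ gives the last claim.

Now let $\pi$ be an excursion of a wide type $\tau=(j,a',b')$, and let $s\ne e$ lie in a factor other than $\Gamma_j$. Choose closed paths which run twice through both $\pi$ and $s\pi$. We obtain an excursion of type $\sigma$ which runs twice through $g\pi$ and $gs\pi$, for some $g$. One of the words $g$, $gs$ does not end in a letter of $\Gamma_j$, and the corresponding two subpaths are disjoint descendants of type $\tau$. All their ancestors are wide, which proves irreducibility. Their last common ancestor has two wide children, which gives the monomial.
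\end{proof}

\begin{Lemma}\label{le:basic}
\begin{enumerate}
\item $J$ and $b$ are finite and $\rho(J)\le1$, with equality if and only if $\G'(R)=\infty$.
\item For some $\eps_0>0$, the series $\phi$ and $\partial_z\phi$ converge absolutely and uniformly on
\[
\mathcal D=\bigcup_{0\le s\le1}\bigl\{|z|\le Re^{\eps_0s},\ |y|\le2^{-s}y_*\bigr\}.
\]
\item For $0<z<R$, the only solution of $y=\phi(z,y)$ with $|y|\le y_*$ is $y(z)$.
\item $\G$ continues analytically across every $z_0$ with $|z_0|=R$ and $z_0^\delta\ne R^\delta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $0<z<R$ we have $y'=\partial_z\phi+(\partial_y\phi)y'$ with $y'>0$ and $\partial_z\phi>0$, so $\rho(\partial_y\phi)<1$. These matrices are irreducible and increase with $z$. Hence $J$ is finite and $\rho(J)\le1$.

By Lemma \ref{le:mono}, $\rho(K_i(R,y_*/2))<1$ for all $i$. So $\phi$ converges near $(Re^{\eps_0},y_*/2)$ for some $\eps_0>0$. Apply the inequality $\eps_0n\le k\log2+e^{\eps_0n}2^{-k}$ to the monomials of degree $n$ in $z$ and $k$ in $y$. This shows $b<\infty$, and convexity of the exponential function gives (2). The formula $y'=(\Id-\partial_y\phi)^{-1}\partial_z\phi$ completes (1).

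Two solutions as in (3) satisfy $|y-\tilde y|\le(z/R)J|y-\tilde y|$, so they agree. In (4), Lemma \ref{le:conn} gives $|y(z_0)|<y_*$. Thus $(z_0,y(z_0))$ is interior to $\mathcal D$. At this point $|\partial_y\phi|\le J$, with strict inequality in some entry because $\phi$ is not affine in $y$. So $\rho(\partial_y\phi)<1$, and the implicit function theorem applies.
\end{proof}

Each entry of $\G$ is a monomial times a series in $z^\delta$. Its $\delta$ singularities on $|z|=R$ therefore contribute equally along the relevant residue class, and we only have to study $z=R(1-x)$ for small $x$.

\section{The Asymptotic Behaviour in the Case $G'(R)=\infty$}\label{sec:div}

In this section the factors are arbitrary and $\rho(J)=1$. Let $u,v>0$ be left and right Perron vectors of $J$. For small $t\ge0$ put
\[
Q(t)=u\cdot\bigl(\phi(R,y_*-tv)-y_*+tv\bigr).
\]
Then $Q(0)=Q'(0)=0$, and $Q''(t)=u\cdot\partial_y^2\phi(R,y_*-tv)[v,v]$ is positive and non-increasing. We will show that this real function determines the type.

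\begin{Th}\label{th:div}
If $Q''$ is regularly varying at $0$ of index $\beta-2$, where $1<\beta\le2$, then
\[
P^n(e)_{aa'}\sim C_{aa'}\,R^{-n}\,n^{-1}\,Q^{-1}(1/n)\quad\text{with }C_{aa'}>0.
\]
\end{Th}

The point is that $\G$ continues beyond its circle of convergence, even if the Green functions of the factors do not.

\begin{Lemma}\label{le:sector}
Let $\pi/2<\varphi<\beta\pi/2$ and $\kappa=u\cdot b$. Under the assumption of Theorem \ref{th:div}, the function $y(R(1-x))$ continues analytically to small $x\ne0$ with $|\arg x|<\varphi$. Uniformly in this sector,
\[
y_*-y(R(1-x))=Q^{-1}(|x|)\bigl((\kappa x/|x|)^{1/\beta}v+o(1)\bigr).
\]
\end{Lemma}
\begin{proof}
The function $Q$ is regularly varying of index $\beta$. Put $x=Q(\eps)\xi$ and $y=y_*-\eps\omega$, where $\omega=tv+h$ and $u\cdot h=0$. Define
\[
\cR_\eps(\xi,\omega)=\phi(R(1-x),y_*-\eps\omega)-y_*+xb+\eps J\omega .
\]
Let $(\xi,\omega)$ range over a compact subset of $\C\times\{\operatorname{Re}\omega>0\}$. For small $\eps$ and some $c\le1$ we have $|y_*-s\eps\omega|\le y_*-cs\eps v$ for $0\le s\le1$. Since $x=o(\eps)$, the segment from $(R,y)$ to $(R(1-x),y)$ is interior to $\mathcal D$. So $\cR_\eps$ is analytic, and Lemma \ref{le:basic}(2) gives $\cR_\eps(\xi,\omega)=\cR_\eps(0,\omega)+o(Q(\eps))$. By Taylor's formula and positivity of the coefficients,
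\[
u\cdot|\cR_\eps(0,\omega)|\le C\eps^2\int_0^1(1-s)\,Q''(cs\eps)\,ds=Cc^{-2}Q(c\eps)\le Cc^{-2}Q(\eps).
\]
Let $\Pi$ be the projection onto $u^\perp$ along $v$. The equation $y=\phi(z,y)$ is equivalent to
\begin{equation}\label{eq:scaled}
u\cdot\cR_\eps/Q(\eps)=\kappa\xi,\qquad(\Id-J)h=\eps^{-1}\Pi(xb-\cR_\eps).
\end{equation}
By Montel's theorem, each sequence $\eps\to0$ has a subsequence along which \eqref{eq:scaled} converges locally uniformly to an analytic system $f(t,h)=\kappa\xi$, $(\Id-J)h=0$. For $t>0$ we have $f(t,0)=\lim Q(\eps t)/Q(\eps)=t^\beta$, and so $f(t,0)=t^\beta$ for $\operatorname{Re}t>0$.

For $1/2\le|\xi|\le2$ and $|\arg\xi|\le\varphi$, the limit system has the solution $t=(\kappa\xi)^{1/\beta}$, $h=0$, and $\operatorname{Re}t>0$ by the choice of $\varphi$. This solution is non-degenerate, as $\Id-J$ is invertible on $u^\perp$. Non-degenerate zeros persist, and are locally unique, under locally uniform convergence. Hence for all small $\eps$ the system \eqref{eq:scaled} has a solution which is analytic in $\xi$, is real for real $\xi$, and tends uniformly to $((\kappa\xi)^{1/\beta},0)$. For real $\xi$ it gives $y(z)$, by Lemma \ref{le:basic}(3). The continuations obtained for different $\eps$ therefore agree. Taking $\eps=Q^{-1}(|x|)$ gives the formula.
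\end{proof}

\begin{proof}[Proof of Theorem \ref{th:div}]
By \eqref{eq:sys}, uniformly in the sector,
\[
\G(R)_{aa'}-\G(R(1-x))_{aa'}\sim C\,Q^{-1}(|x|)\,(x/|x|)^{1/\beta}.
\]
By Lemma \ref{le:basic}(4) we may use the contour of Flajolet and Odlyzko \cite{FO} in Cauchy's formula. Near $R$ it consists of an arc $|x|=1/n$ and two rays $\arg x=\pm\varphi'$ with $\pi/2<\varphi'<\varphi$. Away from the singularities it follows a circle of radius larger than $R$, whose contribution is exponentially smaller. Substitute $x=\xi/n$ and divide by $R^{-n}n^{-1}Q^{-1}(1/n)$. By Potter's bounds and dominated convergence, the integral tends to a non-zero multiple of Hankel's integral of $\xi^{1/\beta}e^\xi$. The latter does not vanish, because $1/\beta$ is not an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pr} for free products]
By irreducibility and invariance, the Green function of $K_i(p_*)$ between $(g,a)$ and $(h,a')$ is at most a constant times that of $\mu$ between $g$ and $h$ at its radius of convergence. Since $(\sum_kK_i^k)^3=\sum_k\binom{k+2}2K_i^k$, condition \eqref{eq:pr} gives $\sum_kk^2K_i^k(e)<\infty$ at $p_*$. Now $K_i^k$ has degree at most $k$ in $y$, and $\cF_i\le\cG_i$ coefficientwise. So $Q''(0+)<\infty$, and Theorem \ref{th:div} applies with $Q(t)\sim Ct^2$.
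\end{proof}

\section{Free Products of Lattices}\label{sec:lat}

We now assume that $\Gamma_i=\Z^{d_i}$ and that $P$ has finite range, and we prove the asymptotics of Theorem \ref{th:main} in case (A). Put $j_d=\lceil d/2\rceil-1$. Let $\sigma_d(s)=\pm s^{d/2-1}$ for odd $d$ and $\sigma_d(s)=\pm s^{d/2-1}\log s$ for even $d$. The sign is chosen so that $(-1)^{j_d}\sigma_d^{(j_d)}(s)\to+\infty$ as $s\downarrow0$.

\begin{Lemma}\label{le:lat}
Let $i\in\cI$ and $d=d_i$. There are a function $s_i$ and matrix functions $\mathbf a,\mathbf b$, analytic near $p_*$, such that
\[
\cG_i(p)=\mathbf a(p)+\mathbf b(p)\,\sigma_d(s_i(p))
\]
for real $p$ near $p_*$ with $s_i(p)>0$. At $p_*$ we have $s_i=0$, $\partial_zs_i<0$, $0\ne\partial_ys_i\le0$ and $\mathbf b\ne0$.
\end{Lemma}
\begin{proof}
Put $\hat K(p,\vartheta)=\sum_gK_i(g)e^{\vartheta\cdot g}$. For positive $p$ and real $\vartheta$, its Perron eigenvalue $\ell(p,\vartheta)$ is a proper function of $\vartheta$ with positive definite Hessian and minimum $\rho(K_i(p))$; see \cite[Section 8.B]{W}. So $s_i=1-\rho(K_i(p))$ is analytic. The signs of its derivatives follow from the perturbation formula for a simple eigenvalue, the Perron vectors being positive.

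Let $\vartheta_*$ be the minimizer at $p_*$. Take $p$ real, close to $p_*$, and in a narrow open cone with vertex $p_*$ around the segment $[0,p_*]$. Then $s_i(p)\ge c|p-p_*|$ and
\[
\cG_i(p)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\bigl(\Id-\hat K(p,\vartheta_*+\mathrm i\xi)\bigr)^{-1}d\xi .
\]
If $1$ is an eigenvalue of $\hat K(p_*,\vartheta_*+\mathrm i\xi)$, Wielandt's theorem gives $e^{\mathrm i\xi\cdot g}=1$ whenever a path leads from $(0,a)$ to $(g,a)$. Hence $\xi=0$. Up to a function analytic at $p_*$, we may therefore integrate only over a small ball $B=\{|\xi|\le r\}$, and replace the integrand by the eigenprojection of $\ell$ divided by $1-\ell$.

After a real linear change of $\xi$, the holomorphic Morse lemma with parameters provides coordinates $\eta=\eta_p(\xi)=\xi+O(|\xi|^2+|p-p_*|)$ in which $1-\ell=s_i(p)+\eta\cdot\eta$. The integral becomes
\[
\int_{\eta_p(B)}\frac{\mathbf h(p,\eta)}{s_i(p)+\eta\cdot\eta}\,d\eta,\qquad\mathbf h\text{ analytic},\quad\mathbf h(p_*,0)\ne0 .
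\]
On the straight homotopy from $\eta_p(\xi)$ to $\xi$ we have $\operatorname{Re}(\eta\cdot\eta)\ge|\xi|^2/2-C|p-p_*|^2$, so no pole is met. By Stokes' theorem we may replace $\eta_p(B)$ by $B$. The error is an integral over the homotopy of $\partial B$, which is analytic at $p_*$.

Averaging over spheres leaves $\int_0^r\mathbf h_1(p,\varrho^2)\varrho^{d-1}(s_i+\varrho^2)^{-1}d\varrho$, with $\mathbf h_1$ analytic and $\mathbf h_1(p_*,0)\ne0$. Replacing $\mathbf h_1(p,\varrho^2)$ by $\mathbf h_1(p,-s_i)$ causes another analytic error. Finally, $\int_0^r\varrho^{d-1}(s+\varrho^2)^{-1}d\varrho$ is an analytic function plus a non-zero multiple of $\sigma_d(s)$. This proves the formula in the cone. It extends to $\{s_i>0\}$, where both sides are real analytic.
\end{proof}

\begin{Lemma}\label{le:F}
Let $i\in\cI$, $d=d_i$ and $j=j_d$. Then $d\ge5$, and $\cF_i(p)=\tilde\cF_i(p,\sigma_d(s_i(p)))$ with $\tilde\cF_i$ analytic at $(p_*,0)$. The derivative $\mathbf f_i$ of $\tilde\cF_i$ in its last variable at $(p_*,0)$ is non-negative, non-zero, and vanishes in the narrow entries. For every vector $v>0$ there is $C>0$ such that, as $t\downarrow0$,
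\begin{equation}\label{eq:blow}
(-d/dt)^j\cF_i(R,y_*-tv)=(C\,\mathbf f_i+o(1))\cdot
\begin{cases}t^{-1/2},&d\text{ odd},\\ \log(1/t),&d\text{ even}.\end{cases}
\end{equation}
\end{Lemma}
\begin{proof}
The matrix $\cG_i(p_*)=\G(R)$ is finite, so $d\ge3$. It is invertible, so $\cF_i=\Id-K_i(e)-\cG_i^{-1}$ has the stated form, with $\mathbf f_i=\G(R)^{-1}\mathbf b(p_*)\G(R)^{-1}\ne0$. The derivatives of $\sigma_d$ of order less than $j$ are bounded, and the chain rule gives \eqref{eq:blow}. Its left side is non-negative and vanishes in the narrow entries, so the same is true of $\mathbf f_i$. For $d\in\{3,4\}$ we have $j=1$, and \eqref{eq:blow} would contradict the finiteness of $J$.
\end{proof}

\begin{proof}[Proof of the asymptotics in Theorem \ref{th:main}, case (A)]
Let $d=\min_{i\in\cI}d_i$. Suppose first that $\rho(J)=1$. By Lemma \ref{le:F}, $Q''(t)$ is asymptotic to $Ct^{-1/2}$, $C\log(1/t)$ or $C$, according as $d=5$, $d=6$ or $d\ge7$. Then $Q^{-1}(1/n)$ is asymptotic to a multiple of $n^{-2/3}$, $(n\log n)^{-1/2}$ or $n^{-1/2}$, and Theorem \ref{th:div} applies.

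Now let $\rho(J)<1$. Then $\cI\ne\emptyset$, since otherwise $y$ would be analytic at $R$, contrary to Pringsheim's theorem. In $\phi$, replace $\sigma_{d_i}(s_i)$ by an independent variable $t_i$ for each $i\in\cI$. As $\sigma_{d_i}'(0)=0$, the Jacobian in $y$ at $(p_*,0)$ is still $J$. The implicit function theorem gives a solution $y=\mathcal Y(x,\mathbf t)$, analytic at $(0,0)$, with linear part $y_*+(\Id-J)^{-1}(-xb+\sum_it_i\mathbf f_i)$. Hence
\[
\tilde s_i(x,\mathbf t):=s_i\bigl(R(1-x),\mathcal Y(x,\mathbf t)\bigr)=k_ix+O(|x|^2+|\mathbf t|)\quad\text{with }k_i>0 .
\]
For small $x$ with $|\arg x|<3\pi/4$, the map $\mathbf t\mapsto(\sigma_{d_i}(\tilde s_i(x,\mathbf t)))_{i\in\cI}$ is defined on the ball $\|\mathbf t\|\le|x|^{5/4}$. There it has size $O(|x|^{3/2})$ and derivative $O(|x|^{1/2})$. So it has a unique fixed point $\mathbf t(x)$, analytic in $x$. By Lemma \ref{le:basic}(3), $\mathcal Y(x,\mathbf t(x))$ continues $y(R(1-x))$.

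Moreover $\tilde s_i=k_ix+O(|x|^{3/2})$, and thus $t_i=\sigma_{d_i}(k_ix)+O(|x|^{d_i/2-2/3})$. In each entry of $\gamma(R(1-x),\mathcal Y(x,\mathbf t))$ the coefficient of $t_i$ is $\partial_y\gamma(p_*)(\Id-J)^{-1}\mathbf f_i>0$, so nothing cancels. Each entry of $\G(R(1-x))$ is therefore the sum of an analytic function and
\[
C\sigma_d(x)+O(|x|^{d/2-2/3}),\qquad C>0 .
\]
Lemma \ref{le:basic}(4) and the transfer theorem of \cite{FO} give the type $n^{-d/2}$.
\end{proof}

\section{Free Factors with Regularly Varying Return Probabilities}\label{sec:rv}

Here $\mu=\sum_i\alpha_i\mu_i$, so $|E|=1$ and $y=(y_1,\dots,y_m)$. Our goal is Theorem \ref{th:rv}. Let $U_i=1-1/G_i$ be the first return generating function of $\mu_i$, and put
\[
h_i=\alpha_i\mu_i(e)z+y_i,\qquad g_i=\Bigl(1-\sum_{j\ne i}h_j\Bigr)^{-1},\qquad\zeta_i=\alpha_izg_i .
\]
Then $\cG_i=g_iG_i(\zeta_i)$, the system \eqref{eq:sys} reads $h_i=U_i(\zeta_i)/g_i$, and $i\in\cI$ if and only if $\zeta_i(R)=r_i$. Define
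\[
\chi_i=\zeta_iU_i'(\zeta_i)-U_i(\zeta_i),\qquad A_i=\zeta_i^2U_i''(\zeta_i).
\]
The first two derivatives of $\phi_i$ with respect to $\sum_{j\ne i}y_j$ are $\chi_i$ and $g_iA_i$. Let $i\in\cI$. Since $G(R)$ and $J$ are finite, so are $G_i(r_i)$ and $U_i'(r_i)$. Thus $\sum_nnq_i(n)<\infty$.

We use a theorem of Chover, Ney and Wainger \cite{CNW}. If a series $a(w)$ has non-negative, summable, regularly varying coefficients, and $F$ is analytic near the image of the closed unit disc, then $[w^n]F(a(w))\sim F'(a(1))\,a_n$. As $G_i$ has no zero on its closed disc of convergence, we get
\begin{equation}\label{eq:cnw}
r_i^k\,[z^k]U_i(z)\sim G_i(r_i)^{-2}q_i(k)\qquad(i\in\cI,\ \delta_i\mid k).
\end{equation}

\subsection{Case $G'(R)=\infty$ and $\lambda>2$}
At the point $(R,y_*-tv)$ we have $Q''(t)=\sum_iu_i(\sum_{j\ne i}v_j)^2g_iA_i$, and $\zeta_i(R)-\zeta_i$ is asymptotic to a positive multiple of $t$. If $\sum_kk^2q_i(k)<\infty$ for all $i\in\cI$, then both $Q$ and $V$ are asymptotic to multiples of $t^2$. Otherwise \eqref{eq:cnw} and Karamata's Abelian theorem give $Q''(t)\sim\sum_kk^2q(k)e^{-kt}=V''(t)$ for suitable $c_i>0$. This function is regularly varying of index $\lambda-3\in(-1,0]$. In both cases Theorem \ref{th:div} yields the type $1/(na_n)$.

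\subsection{Case $G'(R)<\infty$ or $\lambda=2$}
Now we work with coefficients. Let $D=z\,d/dz$, and put $S=1+\sum_j(Dh_j-h_j)$ and $S_i=1+\sum_{j\ne i}(Dh_j-h_j)$. Coefficientwise, $0\le S_i\le S$ and $0\le g_i\le G$. Differentiating the system gives $Dh_i-h_i=\chi_iS_i$. Hence $S=(1+\chi_i)S_i$ and $1/S=1-\sum_i\chi_i/(1+\chi_i)$. From this and the definitions,
\begin{equation}\label{eq:ode}
G+DG=G^2S,\qquad D\zeta_i=\zeta_ig_iS_i,\qquad DS=\sum_iS_i^3g_iA_i .
\end{equation}
We regard $G,g_i,S,S_i,A_i$ and $f_i:=(\zeta_i/\zeta_i(R))^{\delta_i}$ as series in $w=(z/R)^\delta$. By Lemma \ref{le:conn}, $f_i$ generates an aperiodic probability law on the positive integers. We have $A_i=\sum_k\omega_i(k)f_i^k$, where $\omega_i(k)\sim Ck^2q_i(k)$ for $i\in\cI$, and $\omega_i$ decays exponentially for $i\notin\cI$.

As $w\to1$, the limits $m_i=\lim f_i'/S$ and $e_i=\lim S_i^3g_i/S^3$ exist in $(0,\infty)$. We define the constants $c_i$, and so $q$, by
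\[
e_im_i^{-1}\omega_i(\lfloor k/m_i\rfloor)\sim c_ik^2q_i(k)\qquad(i\in\cI).
\]
Let $M=M(n)$ be the value of $S$ at $w=1-1/n$, and put $N=n/M$.

\begin{Lemma}\label{le:slow}
$M$ is slowly varying and $[w^n](1-f_i)^{-1}\sim1/(m_iM)$. Moreover $N\sim Cn$ if $G'(R)<\infty$, and $N\sim Ca_n$ otherwise.
\end{Lemma}
\begin{proof}
If $G'(R)<\infty$, then $M$ converges and the renewal theorem applies. Otherwise $\lambda=2$, so $V''$ is regularly varying of index $-1$, $V'$ is slowly varying and $V(t)\sim tV'(t)$. Put $\tau=RG(R)-zG(z)$. Then $d\tau/dz=-G^2S$, and $1-f_i\sim Cm_i\tau$ with $C$ independent of $i$. By \eqref{eq:ode} and the Abelian theorem,
\[
\frac{d(1/S)}{d\tau}\sim C\sum_ie_iA_i\sim CV''(\tau).
\]
Integrating twice gives $1/S\sim CV'(\tau)$ and $1-w\sim CV(\tau)$. So $S\sim C\tau/(1-w)$ is slowly varying in $1-w$, and $N\sim Ca_n$.

Now differentiate $Df_i=\delta_if_ig_iS/(1+\chi_i)$. The terms without $DS$ are $O(S^2(1+A_i))=o(DS)$. Hence $f_i''\sim CS^3V''(\tau)$, which is regularly varying of index $-1$ in $1-w$. By Karamata's theorem the truncated second moment of the law $f_i$ is regularly varying of index $1$. Its tail is then regularly varying of index $-1$ \cite[VIII.9, Theorem 2]{Fe}. For such laws, Erickson's theorem \cite{Er} states that the renewal sequence is asymptotic to the reciprocal of the truncated mean. That mean is asymptotic to $f_i'(1-1/n)\sim m_iM$.
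\end{proof}

Next we need a weighted renewal theorem with an explicit error term.

\begin{Lemma}\label{le:ren}
Let $f=\sum_{x\ge1}f_xw^x$ generate a probability law. Assume that $m(n)=\sum_{x\le n}xf_x$ is slowly varying and that $[w^n](1-f)^{-1}\sim1/m(n)$. Let $0\le\omega(k)=(a+o(1))\bar\omega(k)$, where $a\ge0$ and $\bar\omega$ is regularly varying of index greater than $-j$, for an integer $j\ge1$. With $K=n/m(n)$ and $f^\star=\max_{n/(2j)\le x\le n}f_x$,
\[
[w^n]\sum_k\omega(k)f^k=(a+o(1))\frac{\bar\omega(K)}{m(n)}+O\Bigl(Kf^\star\sum_{k\le K}\omega(k)\Bigr).
\]
\end{Lemma}
\begin{proof}
Let $P_k(n)=[w^n]f^k$. For each $l\ge0$,
\[
\sum_k\binom{k+l}{l}P_k(n)=[w^n](1-f)^{-l-1}\sim\frac{K^l}{l!\,m(n)} .
\]
So all moments of $k/K$ under the weights $m(n)P_k(n)$ tend to $1$. With Potter's bounds this shows that, for each $\eps\in(0,1)$, the terms with $k>\eps K$ produce the main term.

For the rest put $T_l(n')=\sum_{l\le k\le\eps K}k^l\omega(k)P_{k-l}(n')$, and let $n/2\le n'\le n$. The identity $n'P_k(n')=k\sum_xxf_xP_{k-1}(n'-x)$ gives $n'T_l(n')\le\sum_xxf_xT_{l+1}(n'-x)$. Splitting at $x=n/(2j)$, we find
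\[
T_l(n')\le f^\star K^{l+1}\sum_{k\le K}\omega(k)+\frac2K\max_{x\le n/(2j)}T_{l+1}(n'-x).
\]
Apply this $j$ times. Then $T_0(n)$ is at most the stated error term plus $CK^{-j}m(n)^{-1}\max_{k\le\eps K}k^j\omega(k)$, with constants independent of $\eps$. Since $k^j\bar\omega(k)$ has positive index, the last expression is an arbitrarily small multiple of $\bar\omega(K)/m(n)$ when $\eps$ is small and $n$ is large.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:rv}]
Write $B[n]$ for $[w^n]B$. Fix an integer $j>\max_{i\in\cI}\lambda_i$ and put $s(n)=n^{-j}\max_{l\le n}l^jS[l]$. Note that $s(l)\le\eps^{-j}s(n)$ for $\eps n\le l\le n$.

In each term of $(G^2S)[n]$, one of the three indices is at least $n/3$. So \eqref{eq:ode} gives
\[
n^{j+1}G[n]\le Cn^js(n)+C\frac Mn\max_{l\le n}l^{j+1}G[l].
\]
As $M=o(n)$ and $n^js(n)$ is non-decreasing, $G[n]=O(s(n)/n)$. The same bound follows for $g_i[n]$ and $f_i[n]$. It also follows that $B_i=S_i^3g_i$ satisfies $B_i[n]=O(M^2s(n))$. By Karamata's theorem, $\sum_{l\le n}B_i[l]\sim e_iM^3$.

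Slow variation and convexity give $S'(1-1/n)=o(nM)$. So \eqref{eq:ode} implies $A_i(1-1/n)=o(n/M^2)$. Since $1-f_i(1-1/n)\sim m_i/N$, both $\sum_{l\le n}A_i[l]$ and $\sum_{k\le CN}\omega_i(k)$ are $o(n/M^2)$. Lemma \ref{le:ren} now yields
\[
e_iA_i[n]=\frac{N^2}{M}\bigl(c_iq_i(N)+o(q(N))\bigr)+o\bigl(ns(n)/M^3\bigr),
\]
where $c_iq_i$ is read as $0$ for $i\notin\cI$.

In $\sum_lB_i[l]A_i[n-l]$, the terms with $l>\eps n$ sum to $o(ns(n))$ for each fixed $\eps$. In the other terms we use the last display, and then let $\eps\to0$. By \eqref{eq:ode},
\[
\delta\,S[n]=(1+o(1))\,n\,q(N)+o(s(n)).
\]
The sequence $n^{j+1}q(N)$ is regularly varying of positive index. Multiplying by $n^j$ and taking maxima, we get $s(n)=O(nq(N))$, and hence $\delta S[n]\sim nq(N)$.

Finally, in $\sum_lG^2[l]S[n-l]$ the terms with $l>\eps n$ sum to $O(Ms(n)/n)=o(S[n])$. Therefore $(\delta n+1)G[n]\sim CS[n]$, that is, $G[n]\sim Cq(N)$. Lemma \ref{le:slow} completes the proof.
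\end{proof}

\section{Relatively Hyperbolic Groups}\label{sec:rh}

In this section $\Lambda$ is non-elementary and hyperbolic relative to finitely many infinite subgroups, any of which is denoted by $H$. The measure $\mu$ is finitely supported, irreducible and symmetric, and $G'(R)=\infty$. We prove Theorem \ref{th:pr} and the last three lines of Theorem \ref{th:main} in this setting.

\subsection{Known facts}
Let $\hat\Lambda$ be the Cayley graph for a finite generating set together with all the subgroups $H$. Geodesics are taken in $\hat\Lambda$, but distances refer to the ordinary word metric. A geodesic \emph{passes within $c$} of a point if one of its vertices does. The Bowditch compactification $\bar\Lambda$ consists of $\Lambda$, the conical points, which form the Gromov boundary $\partial\hat\Lambda$, and the parabolic points $g\xi_H$. We fix equivariant nearest point projections $\pi_{gH}$ onto the cosets. The following facts are standard; see \cite{Bo,Os,Si}.
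\begin{itemize}
\item[(G1)] $\Lambda$ acts properly on the space of distinct triples of $\bar\Lambda$. The subgroup $H$ acts properly and cocompactly on $\bar\Lambda\setminus\{\xi_H\}$, and $a\to\xi_H$ if and only if $\pi_H(a)\to\infty$.
\item[(G2)] A set of pairs of distinct points of $\Lambda\cup\partial\hat\Lambda$ is relatively compact among the distinct pairs of $\bar\Lambda$ if and only if the geodesics joining them pass within bounded distance of $e$. Geodesics with the same ends pass within a fixed distance of each other's vertices.
\item[(G3)] Every triple in $\Lambda$ has a \emph{central} coset $gH$: each side of the triangle passes within a fixed distance of the projections of its two ends to $gH$. If the three projections to some coset are sufficiently far from each other, this coset is the only central one.
\end{itemize}
For $1\le r\le R$ write $G_r(a,b)=G(a,b|r)$ and
\[
\Theta_r(a,b)=\frac{G_r(a,b)}{G_r(a,e)\,G_r(e,b)}\ge\frac1{G(R)} .
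\]
We use three results of Dussaule and Gekhtman \cite{DG}. The first two are their weak and strong relative Ancona inequalities, the latter in qualitative form.
\begin{itemize}
\item[(F1)] For each $c$ there is $C$ such that $\Theta_r(a,b)\le C$ for all $r$ whenever a geodesic from $a$ to $b$ passes within $c$ of $e$.
\item[(F2)] If $a,a'$ tend to a conical point $\xi$, then $\Theta_r(a,b)/\Theta_r(a',b)\to1$, uniformly in $r$ and in $b$ outside any given neighbourhood of $\xi$.
\item[(F3)] $\sum_{h\in H}G_R(e,h)^2<\infty$.
\end{itemize}
If all parabolic subgroups are virtually abelian, two more results are available.
\begin{itemize}
\item[(F4)] The first return kernel of $R\mu$ to a sufficiently large neighbourhood of $H$ has an exponential moment \cite[Section 4]{DG}.
\item[(F5)] If $H$ is degenerate and $a\in\Lambda$, then $\Theta_r(a,b)$ converges as $(r,b)\to(R,\xi_H)$.
\end{itemize}
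Statement (F5) combines the joint continuity of the Martin kernel in $(r,b)$, which is the stability theorem of \cite{DPT1}, with the fact that a single point of the $R$-Martin boundary lies over $\xi_H$ \cite{DG}.

By (F2), $\Theta_r(a,b)$ has a limit $\Theta(\xi,\eta)\in(0,\infty)$ as $(r,a,b)\to(R,\xi,\eta)$, whenever $\xi$ is conical and $\eta\ne\xi$ is conical or in $\Lambda$. Under (F5) this also holds for $\eta=\xi_H$. By (G1), (G2) and (F1),
\begin{equation}\label{eq:proj}
G_r(h,a)\le C\,G_r(h,\pi_H(a))\,G_r(\pi_H(a),a)\qquad(h\in H,\ a\in\Lambda).
\end{equation}
Put $W_r(a_1,a_2,a_3)=G_r(a_1,a_2)G_r(a_2,a_3)G_r(a_3,a_1)$ and
\[
I_1=\sum_{a\in\Lambda}G_r(e,a)^2,\qquad I_2=\sum_{a,b\in\Lambda}W_r(e,a,b),\qquad I_H=\sum_{h,h'\in H}W_r(e,h,h').
\]
Comparing coefficients gives $(rG_r(e,x))'=\sum_aG_r(e,a)G_r(a,x)$ and $(r^2I_1)'=2rI_2$. In particular $I_1=(rG)'\to\infty$ as $r\to R$.

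\subsection{A limit measure}
Let $\nu_r$ be the probability measure giving mass $G_r(e,a)^2/I_1$ to $a\in\Lambda$.

\begin{Lemma}\label{le:nu}
As $r\to R$, the measures $\nu_r$ converge weakly on $\bar\Lambda$ to a measure $\nu$ which is carried by the conical points and has infinite support.
\end{Lemma}
\begin{proof}
Let $\nu$ be a limit point. It gives no mass to $\Lambda$. By \eqref{eq:proj}, $\nu_r(\pi_H=h)\le CG_R(e,h)^2$. So (F3) and (G1) give $\nu(\{\xi_H\})=0$. The density of $g_*\nu_r$ with respect to $\nu_r$ is $G_r(e,g)^2\Theta_r(\cdot,g)^2$, which is bounded for fixed $g$ by irreducibility. Hence no parabolic point has mass.

We will repeatedly use the following form of the continuous mapping theorem. If the functions $F_r$ are uniformly bounded and $F_r(a)\to F(\xi)$ whenever $(r,a)\to(R,\xi)$ with $\xi$ conical, then $\int F_r\,d\nu_r\to\int F\,d\nu$ along any sequence with $\nu_r\to\nu$. It gives
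\begin{equation}\label{eq:conf}
g_*\nu=G_R(e,g)^2\,\Theta(\cdot,g)^2\,\nu\qquad(g\in\Lambda).
\end{equation}

Consider any probability measure $\nu$ on $\partial\hat\Lambda$ satisfying \eqref{eq:conf}. Its support is invariant, hence infinite. Let $O_c(g)$ be the set of conical $\xi$ such that a geodesic from $e$ to $\xi$ passes within $c$ of $g$. By (F1), the density in \eqref{eq:conf} is comparable to $G_R(e,g)^{-2}$ on $O_c(g)$. Therefore
\[
\nu(O_c(g))\asymp G_R(e,g)^2\,\nu(g^{-1}O_c(g)),
\]
with constants depending on $c$. For large $c$ the last factor is bounded below, uniformly in $g$. If not, there are $c_n\to\infty$ and $g_n$ with $\nu(g_n^{-1}O_{c_n}(g_n))\to0$ and $g_n^{-1}\to\eta\in\bar\Lambda$. By (G2), every conical $\xi\ne\eta$ eventually lies in these sets. So $\nu$ would be concentrated at $\eta$, which is impossible.

Thus any two such measures $\nu,\nu'$ give comparable masses to all the sets $O_c(g)$, for a fixed large $c$. Let $g$ run through the sphere of radius $n$ in $\hat\Lambda$. By (G2) the sets $O_c(g)$ cover $\partial\hat\Lambda$ with multiplicity bounded independently of $n$, and their visual diameters tend to $0$. It follows that $\nu(F)\le C\nu'(F)$ for all closed $F\subset\partial\hat\Lambda$. So $\nu$ and $\nu'$ are equivalent.

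If $\nu\ne\nu'$ were two limit points, the normalized positive and negative parts of $\nu-\nu'$ would satisfy \eqref{eq:conf} and be mutually singular. This is a contradiction.
\end{proof}

\subsection{Comparison of the first two derivatives}
The quantity $I_2$ is the sum of $W_r$ over the $\Lambda$-orbits of triples. Suppose that $(a_1,ha_2,h'a_3)$ has central coset $H$ and projections $(e,h,h')$. By (G3), (F1) and \eqref{eq:proj}, its weight is at most $CW_r(e,h,h')\prod_lG_r(e,a_l)^2$. As in \cite{D1}, the orbits of all such triples, for given $h,h'$, therefore contribute at most
\begin{equation}\label{eq:tail}
C\,I_1^3\,W_r(e,h,h').
\end{equation}

\begin{Lemma}\label{le:fin}
If $I_H(R)<\infty$ for all $H$, then $I_2/I_1^3$ has a limit in $(0,\infty)$ as $r\to R$.
\end{Lemma}
\begin{proof}
Triples with a repeated entry contribute $O(I_1)$. Given $\eps>0$, by \eqref{eq:tail} the orbits with $(h,h')$ outside a suitable finite set contribute at most $\eps I_1^3$. By (G2) and (G3), all remaining orbits meet a fixed compact set of distinct triples. By (G1) there is a continuous, compactly supported function $\psi\ge0$ on the distinct triples with $\sum_g\psi(g\,\cdot)\le1$, and with equality on this compact set. Hence $I_2/I_1^3$ is within $\eps+o(1)$ of
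\[
I_1^{-3}\sum_{\Lambda^3}\psi\,W_r=\int\psi(a_1,a_2,a_3)\,\Theta_r(a_1,a_2)\Theta_r(a_2,a_3)\Theta_r(a_3,a_1)\,d\nu_r^{\otimes3}.
\]
The integrand is bounded by (G2) and (F1), so the integral converges by Lemma \ref{le:nu}. As $\eps$ is arbitrary, $I_2/I_1^3$ has a finite limit. The integral is also a lower bound for $I_2/I_1^3$. Its limit is positive for a suitable $\psi$, because $\nu$ has infinite support.
\end{proof}

\begin{Lemma}\label{le:56}
Assume (B), and put $\tau=RG(R)-rG(r)$. Then $d\ge5$, and $I_2/I_1^3$ is asymptotic to $C\tau^{-1/2}$, $C\log(1/\tau)$ or $C$, according as $d=5$, $d=6$ or $d\ge7$.
\end{Lemma}
\begin{proof}
If $H$ is not degenerate, then $I_H(R)<\infty$. Let $H$ be degenerate of rank $k$, and put $S_H=\sum_{h\in H}G_r(e,h)$.

\emph{Step 1: $I_H$ in terms of $S_H$.} Identify the neighbourhood in (F4) with $\Z^k\times E$, for a finite set $E$. The first return kernels of $r\mu$ are symmetric and irreducible, and they increase to that of $R\mu$. So their Fourier transforms $\hat K_r(\xi)$ are Hermitian and converge together with all derivatives in $\xi$. The top eigenvalue $\ell_r(\xi)$ is even in $\xi$, and $\ell_r(0)<\ell_R(0)=1$ for $r<R$.

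As in the proof of Lemma \ref{le:lat}, $(\Id-\hat K_r(\xi))^{-1}$ is bounded away from $\xi=0$. As $(r,\xi)\to(R,0)$, it is asymptotic to a matrix with positive entries divided by $1-\ell_r(0)+\langle\xi,\Sigma\xi\rangle$, where $\Sigma$ is positive definite. Evaluation at $\xi=0$ gives $S_H\sim C/(1-\ell_r(0))$. Parseval's formula and (F3) force $k\ge5$. The sum $I_H$ is the integral of a diagonal entry of the cube of the block corresponding to $H$. Hence
\begin{equation}\label{eq:IH}
I_H\sim CS_H^{1/2}\ \ (k=5),\qquad I_H\sim C\log S_H\ \ (k=6),\qquad I_H(R)<\infty\ \ (k\ge7).
\end{equation}
Lemma \ref{le:fin} now settles the case $d\ge7$.

\emph{Step 2: $S_H$ in terms of $\tau$.} By (G1) there is a continuous $\psi\ge0$ with compact support in $\bar\Lambda\setminus\{\xi_H\}$ and with $\sum_{h\in H}\psi(h\,\cdot)=1$ there. Put $c_H=\int\psi\,\Theta(\cdot,\xi_H)^2d\nu\in(0,\infty)$. Then
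\[
(rS_H)'=\sum_{a\in\Lambda}\psi(a)\Bigl(\sum_{h\in H}G_r(a,h)\Bigr)^2
=I_1S_H^2\int\psi(a)\Bigl(\sum_{h\in H}\Theta_r(a,h)\frac{G_r(e,h)}{S_H}\Bigr)^2d\nu_r(a).
\]
The integrand is bounded. Since $S_H\to\infty$, the probability measures $G_r(e,\cdot)/S_H$ on $H$ escape to $\xi_H$. So the integral tends to $c_H$. As $d\tau=-I_1dr$, integration gives $1/S_H\sim C\tau$.

\emph{Step 3: $I_2$ in terms of the $I_H$.} Let $d\in\{5,6\}$, and let $H$ run through the subgroups with $I_H(R)=\infty$. For large $L$ put
\[
\Sigma_H=\sum_{h_2,h_3}\ \sum_{a_1,a_2,a_3\in\Lambda}\psi(a_1)\psi(a_2)\psi(a_3)\,W_r(h_1a_1,h_2a_2,h_3a_3),
\]
where $h_1=e$ and $h_1,h_2,h_3\in H$ have mutual distances at least $L$. This sum counts each $H$-orbit of triples with a weight in $[0,1]$. For some $c$, the weight is $1$ if the projections to $H$ are $(L+c)$-separated, and it is $0$ unless they are $(L-c)$-separated. By (G3), no $\Lambda$-orbit is counted twice in $\sum_H\Sigma_H$. By (F3), the sum of $W_R(e,h,h')$ over the triples in $H$ which are not $(L+c)$-separated is finite. So \eqref{eq:tail} gives $I_2=\sum_H\Sigma_H+O_L(I_1^3)$.

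The inner sum in $\Sigma_H$ equals $I_1^3\,W_r(h_1,h_2,h_3)$ times
\[
\int\prod_l\psi(a_l)\prod_{l<l'}\Theta_r(a_l,h_l^{-1}h_{l'}a_{l'})\,\Theta_r(a_{l'},h_{l'}^{-1}h_l)\,d\nu_r^{\otimes3}.
\]
As $L\to\infty$, all the second arguments tend uniformly to $\xi_H$. So the integrand is bounded, and the integral tends to $c_H^3$ as $L\to\infty$ and $r\to R$, uniformly in $h_2,h_3$. Consequently $I_2\sim I_1^3\sum_Hc_H^3I_H$. Now apply \eqref{eq:IH} and Step 2.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:pr} for relatively hyperbolic groups]
The case $G'(R)<\infty$ of Theorem \ref{th:main} is proved in \cite{DPT1}. Otherwise we have
\[
\frac{d}{d\tau}\,\frac1{r^2I_1}=\frac{2I_2}{r^3I_1^3},\qquad\frac{d(R-r)}{d\tau}=\frac1{I_1}.
\]
Insert Lemma \ref{le:fin} or \ref{le:56} and integrate twice. Then $R-r$ is asymptotic to $C\tau^{3/2}$, $C\tau^2\log(1/\tau)$ or $C\tau^2$. At $r=R(1-1/n)$, the sum $I_1$ is accordingly asymptotic to $Cn^{1/3}$, $C(n/\log n)^{1/2}$ or $Cn^{1/2}$. Moreover, by Lemma \ref{le:nu},
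\[
(rG_r(e,x))'=I_1\,G_r(e,x)\int\Theta_r(a,x)\,d\nu_r(a)\sim c_xI_1\quad\text{with }c_x>0 .
\]

We conclude by the Tauberian argument of \cite{GL}. By symmetry, $b_n=R^n(\mu^{(n)}(e)+\mu^{(n)}(x))$ is the moment sequence of a positive measure on $[-1,1]$. Let $\delta=1$, and choose an odd $k$ with $\mu^{(k)}(e)>0$. If $P$ is the Markov operator, then $P^k-\mu^{(k)}(e)\Id$ has non-negative entries, so its norm is $R^{-k}-\mu^{(k)}(e)$. Hence $-1/R$ is not in the spectrum of $P$, and $b_n$ is non-increasing up to an exponentially small error. Karamata's Tauberian theorem and the monotone density argument give $b_n\sim C(1+c_x)\,n^{-2}I_1(R-R/n)$, with $C$ independent of $x$. Since $c_e=1$, subtracting $R^n\mu^{(n)}(e)$ proves the claim. If $\delta=2$, the same argument applies to $b_{2n}$ when $x$ is reached at even times. One more convolution with $\mu$ gives the other $x$.
\end{proof}

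\section{Examples and Phase Transitions}\label{sec:ex}

For $\mu=\sum_i\alpha_i\mu_i$ the regime can be read off from the factors. Put $\theta_i=r_iG_i(r_i)$, and define $\Psi_i$ by $\Psi_i(zG_i(z))=G_i(z)^2/(zG_i(z))'$. This function is continuous and strictly decreasing, with $\Psi_i(0)=1$. Let $\bar\theta=\min_i\theta_i/\alpha_i$ and $\Psi(\bar\theta)=1-\sum_i(1-\Psi_i(\alpha_i\bar\theta))$. If $\Psi(\bar\theta)<0$, then $\cI=\emptyset$. Otherwise $\cI=\{i:\theta_i/\alpha_i=\bar\theta\}$, and $G'(R)=\infty$ exactly when $\Psi(\bar\theta)=0$. See \cite[Theorems 9.19 and 9.22]{W} and \cite[Section 2]{DPT2}.

\subsection{All types occur}
We prove the last sentence of Theorem \ref{th:main}. If all $d_i\le4$, every walk has type $n^{-3/2}$. Otherwise fix any $i$ with $d_i\ge5$. Take simple random walks on the other factors, and fix numbers $0<t_j<\theta_j$ for $j\ne i$. For $0<s\le1$ choose the weights with $\alpha_j/\alpha_i=st_j/\theta_i$. The minimum $\bar\theta$ is then attained only at $i$, and
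\[
\Psi(\bar\theta)=\Psi_i(\theta_i)-\sum_{j\ne i}\bigl(1-\Psi_j(st_j)\bigr).
\]
Let $\mu_i$ be symmetric, with mass $1-\eps$ on the first generator and its inverse, and uniform on the other generators. With $\hat\mu_i$ its characteristic function and normalized integrals over the torus,
\[
0<\Psi_i(\theta_i)=\frac{\bigl(\int(1-\hat\mu_i)^{-1}\bigr)^2}{\int(1-\hat\mu_i)^{-2}}\le C\,\frac{\eps^{-1}}{\eps^{-3/2}}=C\eps^{1/2};
\]
compare \cite[Lemma 17.9]{W}. For small $\eps$, therefore, $\Psi(\bar\theta)$ passes from positive to negative values as $s$ increases. We see first the type $n^{-d_i/2}$, then the type for $G'(R)=\infty$ and $d=d_i$, and finally $n^{-3/2}$. This completes the proof of Theorem \ref{th:main}.

For instance, finitely supported walks on $\Z^5\ast\Z^6$ have exactly five types. In Case F of \cite[Section 7]{CG}, where both factors are degenerate at the transition point, the type at that point is $n^{-5/3}$.

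\subsection{A dense set of exponents}
Let $\mathcal E$ be the set of all $\lambda$ such that $\mu^{(n)}(e)\sim CR^{-n}n^{-\lambda}$ for some finitely supported, irreducible, symmetric $\mu$ with $\mu(e)>0$ on a right-angled Artin group.

\begin{Cor}
The closure of $\mathcal E$ contains $[3/2,\infty)$.
\end{Cor}
\begin{proof}
Lattices give all positive half-integers. Direct products with a lazy walk on $\Z$ give $\mathcal E+1/2\subset\mathcal E$. Let $\mu_1$ have exponent $\lambda\in(2,3)$, and let $\mu_2$ be the simple random walk on $\Z$. Then $0<\Psi_1(\theta_1)<1$, $\theta_2=\infty$ and $\Psi_2(\infty)=0$. So $\Psi(\bar\theta)=0$ for some $\alpha_1$, and Theorem \ref{th:rv} gives $\lambda/(\lambda-1)\in\mathcal E$.

Suppose that $\mathcal E$ misses an open subinterval of $[3/2,2]$, and take a longest one. The involution $\lambda\mapsto\lambda/(\lambda-1)$ maps it onto a strictly longer subinterval of $(2,3)$ which misses $\mathcal E$, and in particular $5/2$. Its translate by $-1/2$ or $-1$ lies in $[3/2,2]$ and misses $\mathcal E$, a contradiction.
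\end{proof}

\section{Concluding Remarks}\label{sec:rem}

Three situations are not covered. Section \ref{sec:rh} uses symmetry, both in the Ancona inequalities and in the Tauberian step, so non-symmetric walks in case (B) remain open unless (A) applies. If \eqref{eq:pr} fails or $G'(R)<\infty$, we treat subgroups which are not virtually abelian only for convex combinations on free products. Finally, Theorem \ref{th:rv} does not include degenerate factors whose return probabilities decay like a stretched exponential.

\end{document}
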